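# An elementary proof of the inf-convolution formula for the Γ-divergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dupuis and Mao proved that restricting the test functions in the Donsker–Varadhan formula yields the infimal convolution of relative entropy with an integral probability metric. We give a short proof that constructs the optimal measure directly. It uses the inequality $e^y\ge 1+y$, completeness of $L^2$, and Fatou's lemma. No duality, minimax or compactness theorem is needed, nor is the Donsker–Varadhan formula. The proof works on any measurable space and for any nonempty convex class of bounded measurable test functions.

## 1. The theorem

Let $(S,\mathcal B)$ be a measurable space and $\mathcal P(S)$ the set of probability measures on it. For $\gamma,\nu\in\mathcal P(S)$, the relative entropy is
$$R(\gamma\|\nu)=\int p\log p\,d\nu$$
if $\gamma$ has a density $p$ with respect to $\nu$, and $+\infty$ otherwise. We use the conventions $0\log 0=0$ and $-\log 0=+\infty$.

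For a nonempty set $\Gamma$ of bounded measurable real functions and finite signed measures $\mu,\eta$, put
$$G_\Gamma(\mu\|\nu)=\sup_{g\in\Gamma}\Big\{\int g\,d\mu-\log\int e^g\,d\nu\Big\},\qquad W_\Gamma(\eta)=\sup_{g\in\Gamma}\int g\,d\eta .$$
All three quantities take values in $(-\infty,+\infty]$.

**Theorem.** *Let $\Gamma$ be a nonempty convex set of bounded measurable real functions on $S$. For every finite signed measure $\mu$ and every $\nu\in\mathcal P(S)$,*
$$G_\Gamma(\mu\|\nu)=\min_{\gamma\in\mathcal P(S)}\big\{R(\gamma\|\nu)+W_\Gamma(\mu-\gamma)\big\}.\tag{1}$$

The main theorem of Dupuis and Mao [1, Theorem 2.4] is (1), with "inf" in place of "min", under further assumptions. There $S$ is Polish, and $\Gamma\subset C_b(S)$ is also weakly closed, symmetric and measure determining, and contains the constants. The statement above therefore contains theirs in full, including signed $\mu$ and infinite values.

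## 2. Known proofs and what is new

I know of three routes to (1) and its close relatives.

1. **Conjugate of a sum.** Dupuis and Mao [1] use the theorem that, in a locally convex space, the conjugate of a sum is the lower semicontinuous hull of the infimal convolution of the conjugates. They identify one conjugate by the Donsker–Varadhan formula. They remove the hull using lower semicontinuity of entropy, tightness of its sublevel sets, and Prokhorov's theorem. Birrell et al. [2] extend this method to $f$-divergences, with weaker assumptions on $\Gamma$ and with attainment of the infimum.

2. **Fenchel–Rockafellar duality.** One can instead dualize in the supremum norm. It then remains to show that the optimal functional is a countably additive measure, and to apply the Donsker–Varadhan formula. Related identities were obtained by convex duality by Liu and Chaudhuri [3] and Farnia and Tse [4].

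3. **Minimax.** One can insert the Gibbs variational formula for $\log\int e^g d\nu$ and exchange supremum and infimum. This standard argument is brief on the page, but the exchange is the whole difficulty. It is delegated to an infinite-dimensional minimax theorem and to weak compactness of entropy sublevel sets.

**What is new is the proof.** Each route above combines a general duality theorem with substantial facts about relative entropy. The proof below needs neither, and it does not reprove them as lemmas. After absorbing $\mu$ into the test functions, we minimize the unnormalized integral $\int e^f d\nu$ over a convex set. Expanding a square produces the optimal density, and the tangent line inequality for the exponential proves its optimality.

**Credit for ideas.** The midpoint argument in Step 2 is modelled on the classical proof of the Hilbert space projection theorem. Csiszár [5] used that pattern for entropy minimization. The closest precedent I know is the work of Csiszár and Matúš [6, 7] on reverse information projections and generalized maximum likelihood estimates. They also show that an optimizing sequence is Cauchy and then perturb it toward a competitor. They use identities for the relative entropies of normalized geometric mixtures, Pinsker's inequality, and lower semicontinuity of entropy. Here two pointwise computations and one application of Fatou's lemma replace those tools.

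This account of the literature is from memory. I could not run a search, so the comparison is with the proofs known to me.

## 3. Proof of the theorem

We use one scalar inequality:
$$ax-a\log a\le e^x-a\qquad(a\ge0,\ x\in\mathbb R).\tag{2}$$
For $a>0$ this is $y\le e^y-1$ at $y=x-\log a$, multiplied by $a$. For $a=0$ it is trivial.

Put
$$A=\Big\{g-\int g\,d\mu:\ g\in\Gamma\Big\},\qquad m=\inf_{f\in A}\int e^f d\nu\in[0,\infty).$$
Then $A$ is a convex set of bounded measurable functions, and the definitions give, for every $\gamma\in\mathcal P(S)$,
$$G_\Gamma(\mu\|\nu)=-\log m,\qquad W_\Gamma(\mu-\gamma)=\sup_{f\in A}\Big(-\int f\,d\gamma\Big).\tag{3}$$

**Step 1: the easy inequality.** Let $\gamma\in\mathcal P(S)$ have density $p$ with respect to $\nu$. For $f\in A$ let $Z=\int e^f d\nu$. Apply (2) with $a=p$ and $x=f-\log Z$, and integrate against $\nu$. The right side integrates to $0$, so
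$$-\log Z\le R(\gamma\|\nu)-\int f\,d\gamma .$$
Taking the supremum over $f\in A$ gives
$$G_\Gamma(\mu\|\nu)\le R(\gamma\|\nu)+W_\Gamma(\mu-\gamma).$$
This also holds when $\gamma$ has no density, since the right side is then $+\infty$. If $m=0$, both sides of (1) are therefore $+\infty$ and we are done. Assume from now on that $m>0$.

**Step 2: construction of the measure.** Choose $f_n\in A$ with $\int e^{f_n}d\nu\le m+n^{-2}$. Since $(f_n+f_k)/2\in A$,
$$\int\big(e^{f_n/2}-e^{f_k/2}\big)^2d\nu=\int e^{f_n}d\nu+\int e^{f_k}d\nu-2\int e^{(f_n+f_k)/2}d\nu\le n^{-2}+k^{-2}.$$
Hence $e^{f_n/2}$ converges to some $u$ in $L^2(\nu)$, and also $\nu$-a.e. along a subsequence. From now on $n$ runs through the indices of that subsequence. With $q=u^2$ we have $e^{f_n}\to q$ a.e. and $\int q\,d\nu=\lim\int e^{f_n}d\nu=m$. Thus
$$d\gamma^*=\frac qm\,d\nu$$
defines a probability measure.

**Step 3: optimality.** Fix $f\in A$ and put
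$$h_n=\frac{nf_n+f}{n+1}\in A .$$
Then $h_n-f=n(f_n-h_n)$. Also $e^{h_n}\to q$ a.e., because $h_n$ and $f_n$ have the same a.e. limit $\log q\in[-\infty,\infty)$. Applying (2) with $a=e^{h_n}$, first at $x=f$ and then at $x=f_n$, gives
$$-e^f\ \le\ e^{h_n}(h_n-f)\ =\ n\,e^{h_n}(f_n-h_n)\ \le\ n\big(e^{f_n}-e^{h_n}\big).$$
The left end is a fixed bounded function. The right end has $\nu$-integral at most $n(m+n^{-2}-m)=1/n$. Since $a\mapsto a\log a$ is continuous on $[0,\infty)$, Fatou's lemma applied to $e^{h_n}(h_n-f)$ yields
$$\int(q\log q-qf)\,d\nu\le0 .$$
After division by $m$, this reads
$$R(\gamma^*\|\nu)-\int f\,d\gamma^*\le-\log m .$$
The measure $\gamma^*$ does not depend on $f$. Taking the supremum over $f\in A$ and using (3), we obtain
$$R(\gamma^*\|\nu)+W_\Gamma(\mu-\gamma^*)\le G_\Gamma(\mu\|\nu).$$
Together with Step 1, this proves (1), with the minimum attained at $\gamma^*$. ∎

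## 4. Remarks

None of these remarks is used in the proof.

**The idea of Step 3.** If $m$ were attained at some $f_*\in A$, differentiating along the segment from $f_*$ to $f$ would give $\int e^{f_*}(f_*-f)\,d\nu\le0$. Step 3 obtains this first-order condition without a minimizer, by taking a step of order $1/n$ from a point that is optimal to within $1/n^2$.

**The Donsker–Varadhan formula is a consequence.** Let $S$ be a metric space with its Borel σ-algebra, and let $\Gamma=C_b(S)$. This is a vector space that determines finite signed Borel measures, so $W_\Gamma(\mu-\gamma)$ is $0$ if $\gamma=\mu$ and $+\infty$ otherwise. Thus (1) becomes
$$\sup_{g\in C_b(S)}\Big\{\int g\,d\mu-\log\int e^g d\nu\Big\}=\begin{cases}R(\mu\|\nu),&\mu\in\mathcal P(S),\\+\infty,&\text{otherwise.}\end{cases}$$
This formula is an input to the proof in [1].

**Uniqueness and stability.** Suppose $G_\Gamma(\mu\|\nu)<\infty$, and let $\gamma$ be any minimizer in (1). For $g\in\Gamma$ put
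$$F(g)=\int g\,d\mu-\log\int e^g d\nu,\qquad d\nu_g=\frac{e^g\,d\nu}{\int e^g d\nu}.$$
Then
$$R(\gamma\|\nu_g)=R(\gamma\|\nu)+\int g\,d(\mu-\gamma)-F(g)\le G_\Gamma(\mu\|\nu)-F(g).$$
Pinsker's inequality states that $2\sup_{B\in\mathcal B}|\alpha(B)-\beta(B)|^2\le R(\alpha\|\beta)$ for $\alpha,\beta\in\mathcal P(S)$. Hence $\nu_{g_n}\to\gamma$ in total variation whenever $g_n\in\Gamma$ and $F(g_n)\to G_\Gamma(\mu\|\nu)$. In particular, the minimizer is unique. This recovers [1, Theorem 4.8(1)], stated there for Lipschitz classes.
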